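\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\uu}{\mathfrak u}
\newcommand{\vv}{\mathfrak v}
\newcommand{\bsgamma}{\boldsymbol\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Deterministic point sets of polynomial size for the star discrepancy with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $\delta\in(0,1]$ we give a deterministic algorithm which produces $(2s/\eps)^{O(\log(2/\delta))}$ points in $[0,1)^s$ with star discrepancy at most $\eps$. For fixed $\delta$ it runs in time $(2s/\eps)^{O(s^\delta)}$. The number of points is thus polynomial and the time is subexponential in the dimension. Earlier constructions need exponential time or superpolynomially many points.

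For arbitrary weights we determine the inverse of the weighted star discrepancy up to polynomial equivalence, in terms of the chromatic number of a graph. This yields a necessary and sufficient condition for strong polynomial tractability. Given a colouring of the graph, the algorithm extends to all weights. For non-increasing product weights, one family of Korobov type, defined by a formula, achieves strong polynomial tractability whenever any point sets do. A construction in polynomial time for the unweighted case remains open.
\end{abstract}

\section{Introduction}\label{sec1}

Let $\cP$ be a multiset of $N$ points in $[0,1)^s$. For a box $B$ put
$$\Delta(B)=\frac{\#(\cP\cap B)}{N}-\vol(B).$$
The \emph{star discrepancy} $D^*(\cP)$ is the supremum of $|\Delta(B)|$ over the boxes $B=\prod_{j=1}^s[0,z_j)$ with $z_j\in[0,1]$. By the Koksma--Hlawka inequality, it controls the error of the quasi-Monte Carlo rule with nodes $\cP$.

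Sloan and Wo\'zniakowski \cite{SW} attached weights to groups of coordinates in order to model their unequal importance. Write $[s]=\{1,\dots,s\}$, and let $\cP_\uu$ be the projection of $\cP$ onto the coordinates in $\uu\subseteq[s]$.

\begin{defi}
For nonnegative weights $\bsgamma=(\gamma_\uu)_{\emptyset\ne\uu\subseteq[s]}$, the \emph{weighted star discrepancy} of $\cP$ is
$$D^*_{\bsgamma}(\cP)=\max_{\emptyset\neq\uu\subseteq[s]}\gamma_\uu D^*(\cP_\uu).$$
\end{defi}

The choice $\gamma_\uu\equiv1$ gives $D^*$. General weights are allowed to depend on $s$. \emph{Product weights} have the form $\gamma_\uu=\prod_{j\in\uu}\gamma_j$, where we always take $\gamma_1\ge\gamma_2\ge\dots>0$. Throughout, $\log$ is the natural logarithm, and constants implied by $O(\cdot)$ are absolute unless a parameter has been declared fixed.

\subsection*{Tractability}

The \emph{inverse of the weighted star discrepancy}, $N_{\min}(\eps,s)$, is the least cardinality of a multiset $\cP$ in $[0,1)^s$ with $D^*_{\bsgamma}(\cP)\le\eps$.

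\begin{defi}
The weighted star discrepancy is \emph{polynomially tractable} if there are $C,\alpha,\beta\geq0$ with $N_{\min}(\eps,s)\le Cs^\alpha\eps^{-\beta}$ for all $s\in\NN$ and $\eps\in(0,1)$. It is \emph{strongly polynomially tractable} if one can take $\alpha=0$.
\end{defi}

Two questions arise. For which weights do such small point sets exist? And how can they be found deterministically? In the unweighted case the second question is a well-known open problem; see \cite{NW,DP26}.

\subsection*{Results on the weighted star discrepancy}

Precise statements are in Section~\ref{sec3}. In outline, we prove the following.
\begin{itemize}
\item In the unweighted case, point sets of size polynomial in $s$ and $1/\eps$ can be constructed in time $(2s/\eps)^{O(s^\delta)}$, for every fixed $\delta>0$.
\item Call $\uu$ \emph{significant} if $\gamma_\uu>\eps$, and join two coordinates by an edge if they lie in a common significant set. Strong polynomial tractability holds if and only if, uniformly in $s$, the weights are bounded and two quantities grow at most polynomially in $1/\eps$. These are the size of the largest significant set and the logarithm of the chromatic number of the graph.
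\item For product weights with $\gamma_j\le A(\log_2 2j)^{-\sigma}$, $0<\sigma\le1$, an explicit family that does not depend on the weights has weighted star discrepancy at most $c_{\bsgamma,\delta}N^{-\sigma/2+\delta}$ in every dimension. These are all the strongly polynomially tractable product weights.
\end{itemize}
We do not obtain polynomial running time in the unweighted case. The absolute constants in our algorithm are also far too large for practical use.

\subsection*{Literature review}

Heinrich, Novak, Wasilkowski and Wo\'zniakowski \cite{HNWW} proved that $O(s\eps^{-2})$ random points suffice in the unweighted case. The linear dependence on $s$ is optimal \cite{HNWW,H}. The derandomization of Doerr, Gnewuch and Srivastav \cite{DGS} gives polynomially many points, in time of order $C^ss^s(\log s)^s\eps^{-2(s+2)}$.

The faster constructions use more points. Dick and Pillichshammer \cite{DP26} recently showed that Korobov's $p$-sets need at most $(\mathrm es)^{O(1+\log(1/\eps))}$ points. Pseudorandom generators for combinatorial rectangles also give point sets of small star discrepancy \cite{EGLNV,ASWZ}. The generator of Lu \cite{Lu} gives $(2s/\eps)^{O(1)}\exp(O(\log^{3/2}(1/\eps)))$ points. That of Gopalan and Yehudayoff \cite{GY}, which builds on \cite{GMRTV}, gives $(s/\eps)^{O(\log\log(s/\eps))}$ points. None of these bounds is polynomial when, for instance, $\eps=1/s$.

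For general weights there is the following existence result.

\begin{theorem}[Hinrichs, Pillichshammer, Schmid \cite{HPS}]\label{thHPS}
There is an absolute constant $C$ such that for all $N$, $s$ and $\bsgamma$ some $N$-point set $\cP$ in $[0,1)^s$ satisfies
$$D^*_{\bsgamma}(\cP)\le C\,\frac{1+\sqrt{\log s}}{\sqrt N}\max_{\uu}\gamma_\uu\sqrt{|\uu|}.$$
\end{theorem}

Aistleitner \cite{A} gave a sufficient condition for strong polynomial tractability with general weights, and left the exact condition as an open problem. For product weights he proved the following.

\begin{theorem}[Aistleitner \cite{A}]\label{thA}
If $\sum_j\exp(-c\gamma_j^{-2})<\infty$ for some $c>0$, then strong polynomial tractability holds. If strong polynomial tractability holds, then $\gamma_j\le A(\log_22j)^{-\sigma}$ for all $j$, with some $A,\sigma>0$.
\end{theorem}

The first statement is proved probabilistically, and finding constructions under such weak conditions is posed as a task in \cite{P}. The constructions in \cite{DLP,DP,HPT} are shown to achieve strong polynomial tractability for weights that decay at least about as fast as $1/j$. The present paper starts from the next result, on the $p$-set $\cP_{p,s}$ defined in Section~\ref{sec2}. We will also use it in a proof.

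\begin{theorem}[Dick, Pillichshammer \cite{DP}]\label{thDP}
For every prime $p$ and $\emptyset\ne\uu\subseteq[s]$,
$$D^*((\cP_{p,s})_\uu)\le\frac{2}{\sqrt p}\,(\max\uu)\,(4\log p)^{|\uu|}.$$
\end{theorem}

Several of our tools are borrowed. Reducing the dimension and the alphabet of a rectangle problem in turn goes back to \cite{ASWZ,Lu}. Taking square roots of the alphabet size while the degree of independence grows is the method of \cite{GMRTV,GY,GKM}. We stop this recursion early and solve the remaining small problem exhaustively. We also use the $p$-set and an expander graph, so that the alphabets do not depend on $\eps$ and every round has polynomial cost. The pigeonhole argument behind our chromatic lower bound appears in \cite{HPS} for the complete graph. Our explicit family follows the pattern of the almost $k$-wise independent spaces of \cite{NN,AGHP}.

\section{Korobov's $p$-set and a variant}\label{sec2}

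For a prime $p$, Korobov's set $\cP_{p,s}$ consists of the points
$$\left(\left\{\frac np\right\},\left\{\frac{n^2}p\right\},\dots,\left\{\frac{n^s}p\right\}\right),\qquad n=0,\dots,p-1,$$
where braces denote fractional parts. The factor $\max\uu$ in Theorem~\ref{thDP} comes from the degree of $n^j$. We replace the monomials by polynomials whose degrees grow only logarithmically in $j$.

Let $q=2^m$ with $m\in\NN$, and fix a basis $\omega_0,\dots,\omega_{m-1}$ of $\FF_q$ over $\FF_2$. Define a bijection $\nu:\FF_q\to\{0,\dots,q-1\}$ by $\nu(\sum_i e_i\omega_i)=\sum_i e_i2^i$, where $e_i\in\{0,1\}$. For $j\in\NN$ write $j-1=\sum_l\nu(a_l)q^l$ with $a_l\in\FF_q$, and put
\begin{equation}\label{defg}
g_j(Y)=\sum_l a_lY^l,\qquad f_j(X)=\sum_{i=0}^{m-1}X^{2i+1}\,g_j(X^{2m})^i,
\end{equation}
with the convention $0^0=1$. The polynomials $g_j$ are distinct, and $\deg g_j\le\log_qj$. Let $\cS_{q,s}$ be the multiset of the $q$ points
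$$\left(\frac{\nu(f_1(a))}q,\dots,\frac{\nu(f_s(a))}q\right),\qquad a\in\FF_q.$$

\section{The main results}\label{sec3}

We begin with the unweighted case. Running time is counted in bit operations. We may assume that $1/\eps$ and $1/\delta$ are integers.

\begin{theorem}\label{main}
There are an absolute constant $C$ and a deterministic algorithm with the following property. Given $s\in\NN$, $\eps\in(0,1)$ and $\delta\in(0,1]$, it outputs a multiset $\cP$ in $[0,1)^s$ with
$$D^*(\cP)\le\eps\qquad\text{and}\qquad\#\cP\le(2s/\eps)^{C\log(2/\delta)},$$
in time at most $(2s/\eps)^{C(s^\delta+\log(2/\delta))}$.
\end{theorem}

The proof is in Section~\ref{prmain}. For fixed $\delta$ the number of points is polynomial. At the other extreme, $\delta=1/\log_2(2s)$ bounds both the size and the time by $(2s/\eps)^{O(\log\log4s)}$.

Now let the weights be arbitrary, and put $\Gamma=\max_\uu\gamma_\uu$. Let $k(\eps)$ be the largest size of a set $\uu$ with $\gamma_\uu>\eps$, or $0$ if there is none. Let $G(\eps)$ be the graph on $[s]$ in which $i\neq j$ are adjacent if $\{i,j\}\subseteq\uu$ for some $\uu$ with $\gamma_\uu>\eps$. Let $\chi(\eps)$ be its chromatic number, and set
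$$\Xi(\eps)=2+\frac\Gamma\eps+k(\eps)+\log_2\chi(\eps).$$

\begin{theorem}\label{class}
There is an absolute constant $C$ such that for all $s$, all weights and all $\eps>0$,
\begin{align*}
N_{\min}(\eps,s)&\ge\max\left\{\frac{\Gamma}{2\eps},\ \frac{k(8\eps)}2,\ \log_2\chi(8\eps)\right\},\\
N_{\min}(\eps,s)&\le1+C\,\frac{\Gamma^2}{\eps^2}\,k(\eps)\,(1+\log\chi(\eps)).
\end{align*}
\end{theorem}

The proof is in Section~\ref{prclass}. It follows that $\Xi(8\eps)/6\le N_{\min}(\eps,s)=O(\Xi(\eps)^4)$, which gives the following criterion.

\begin{corollary}
The weighted star discrepancy is strongly polynomially tractable if and only if there are $A,a>0$ such that, for all $s\in\NN$ and $\eps\in(0,1)$,
$$\Gamma\le A,\qquad k(\eps)\le A\eps^{-a},\qquad\log\chi(\eps)\le A\eps^{-a}.$$
\end{corollary}

The weights need not decay. For example, put weight $1$ on the edges of a graph on $\NN$ and weight $0$ on all other sets. Then strong polynomial tractability holds exactly when the finite subgraphs have bounded chromatic number.

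We turn to the sets $\cS_{q,s}$. They do not depend on the weights.

\begin{theorem}\label{expl}
Let $q=2^m$.
\begin{enumerate}
\item For arbitrary weights,
$$D^*_{\bsgamma}(\cS_{q,s})\le\frac{3m}{\sqrt q}\max_{\emptyset\ne\uu\subseteq[s]}\gamma_\uu\,\log_2(2\max\uu)\sum_{i=0}^{|\uu|}\binom mi.$$
\item Let the weights be product weights with $\gamma_j\le A(\log_22j)^{-\sigma}$ for some $A>0$ and $\sigma\in(0,1]$. Then for every $\delta>0$ there is $c_{\bsgamma,\delta}$, independent of $q$ and $s$, such that
$$D^*_{\bsgamma}(\cS_{q,s})\le c_{\bsgamma,\delta}\,q^{-\sigma/2+\delta}.$$
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{prexpl}. By Theorem~\ref{thA}, the sets $\cS_{q,s}$ achieve strong polynomial tractability for all product weights for which it holds at all. The rate $N^{-1/2+\delta}$ is obtained in \cite{DP} for summable weights. Here it needs only $\gamma_j\le A/\log_22j$.

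For general weights, Theorems~\ref{main} and \ref{expl} give a constructive counterpart of Theorem~\ref{class}.

\begin{theorem}\label{gen}
There is an absolute constant $C$ with the following property. Suppose that we are given $\eps$, $\Gamma$, an integer $k\ge k(\eps)$ and a proper colouring of $G(\eps)$ with $\chi$ colours. Put $\Xi=\lceil2+\Gamma/\eps+k+\log_2\chi\rceil$. Then a multiset $\cP$ with $D^*_{\bsgamma}(\cP)\le\eps$ can be constructed deterministically
\begin{enumerate}
\item with at most $\Xi^{C\log(2/\delta)}$ points in time $s^C\,\Xi^{C(\Xi^\delta+\log(2/\delta))}$, for any $\delta\in(0,1]$;
\item with at most $(2^k\Xi)^C$ points in time $(s2^k\Xi)^C$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{prgen}. If $\gamma_\uu\le A\theta^{|\uu|}$ for fixed $A$ and $\theta<1$, then $2^{k(\eps)}$ is polynomial in $1/\eps$, and the second construction runs in polynomial time.

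The colouring cannot be dropped from the input unless $\mathrm P=\mathrm{NP}$. For every fixed $n\ge4$, it is NP-hard to distinguish graphs of chromatic number at most $n$ from those of chromatic number at least $\binom n{\lfloor n/2\rfloor}$ \cite{WZ}. Put weight $1$ on the edges and $0$ elsewhere. Theorem~\ref{class} gives $N_{\min}(1/9,s)=O(\log n)$ in the first case and $N_{\min}(1/9,s)\ge n/2$ in the second. So it is NP-hard even to determine $N_{\min}$ up to a fixed power.

The table compares Theorem~\ref{main} with earlier results for the unweighted star discrepancy, at $\eps=1/s$ and with $\delta>0$ fixed.
\begin{center}
\begin{tabular}{l||c|c}
 & number of points & time\\
\hline\hline
\cite{HNWW} & $O(s^3)$ & existence only\\
\cite{DGS} & $s^{O(1)}$ & $s^{O(s)}$\\
\cite{DP26} & $s^{O(\log s)}$ & $s^{O(\log s)}$\\
\cite{GY} & $s^{O(\log\log s)}$ & $s^{O(\log\log s)}$\\
Theorem~\ref{main} & $s^{O(1)}$ & $s^{O(s^\delta)}$
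\end{tabular}
\end{center}

\section{The proofs}

\subsection{Auxiliary results}

Let $c\geq2$ be a power of $2$. A \emph{rectangle} in $\FF_c^n$ is a set $R=A_1\times\dots\times A_n$ with arbitrary $A_j\subseteq\FF_c$. Put $\mu_j=|A_j|/c$. The \emph{density} of $R$ is $\mu(R)=\prod_j\mu_j$, and its \emph{deficit} is $\sum_j(1-\mu_j)$.

A random element of a multiset is always uniformly distributed. A multiset $\cX$ in $\FF_c^n$ is an \emph{$(n,c,\eta)$-sample} if every rectangle $R$ satisfies
\begin{equation}\label{sample}
|\PP_{x\in\cX}(x\in R)-\mu(R)|\le\eta.
\end{equation}

The first lemma is a standard truncation; compare \cite{EGLNV,DP26}.

\begin{lemma}\label{trunc}
Let $\lambda\ge1$. If \eqref{sample} holds for all rectangles of deficit at most $\lambda$, then $\cX$ is an $(n,c,\eta+\mathrm e^{1-\lambda})$-sample.
\end{lemma}

\begin{proof}
Let $R$ have deficit larger than $\lambda$. Take the largest $i$ with $\sum_{j\le i}(1-\mu_j)\le\lambda$, and let $R'\supseteq R$ arise by replacing $A_j$ with $\FF_c$ for $j>i$. The deficit of $R'$ lies in $(\lambda-1,\lambda]$. Hence $\mu(R')\le\mathrm e^{1-\lambda}$, and \eqref{sample} holds for $R'$. Both $\PP(x\in R)$ and $\mu(R)$ therefore lie in $[0,\eta+\mathrm e^{1-\lambda}]$.
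\end{proof}

The next lemma is the method of conditional expectations.

\begin{lemma}\label{brute}
Let $1/\eta\in\NN$. An $(n,c,\eta)$-sample of size $M=4(cn+1)\eta^{-2}$ can be constructed in time $2^{O(cn)}M^{O(1)}$.
\end{lemma}

\begin{proof}
There are at most $2^{cn}$ rectangles and at most $2^{cn}$ points. Having chosen $x_1,\dots,x_l$, put
$$\Phi_l=\sum_R\sum_{\tau=\pm1}\prod_{i=1}^l\Big(1+\frac{\tau\eta}2\big(1_R(x_i)-\mu(R)\big)\Big).$$
The average of $\Phi_{l+1}$ over $x_{l+1}\in\FF_c^n$ equals $\Phi_l$. So exhaustive search, in exact rational arithmetic, finds $x_{l+1}$ with $\Phi_{l+1}\le\Phi_l$. This gives $\Phi_M\le2^{cn+1}$.

All terms of $\Phi_M$ are positive, and $\log(1+t)\ge t-t^2$ for $|t|\le1/2$. Thus for every $R$,
$$\frac\eta2\Big|\sum_{i=1}^M\big(1_R(x_i)-\mu(R)\big)\Big|\le cn+1+\frac{M\eta^2}4=\frac{M\eta^2}2.\qedhere$$
\end{proof}

A multiset in $\FF_b^M$ is \emph{$t$-wise uniform} if any $t$ or fewer coordinates of a random element are independent and uniformly distributed. We obtain such multisets from the Gilbert--Varshamov argument.

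\begin{lemma}\label{gv}
Let $b\geq2$ be a power of $2$, let $t\in\NN$, and let $M\ge\lambda\ge1$. A $t$-wise uniform multiset in $\FF_b^M$ of size at most $Q=\mathrm e^\lambda(bM/\lambda)^t$ can be constructed in time $(MQ)^{O(1)}$.
\end{lemma}

\begin{proof}
Put $W=\sum_{i<t}\binom Mib^i$, and let $r$ be minimal with $b^r>W$. Choose $v_1,\dots,v_M\in\FF_b^r$ one after another, so that no $v_j$ is a linear combination of fewer than $t$ earlier vectors. This is possible because at most $W$ vectors are excluded at each step.

Any $t$ or fewer of the $v_j$ are then linearly independent. So the vectors $(a\cdot v_j)_{j\le M}$ with $a\in\FF_b^r$ form a $t$-wise uniform multiset. Its size is
$$b^r\le bW\le b^t\sum_{i<t}\binom Mi\le b^t\Big(\frac M\lambda\Big)^t\Big(1+\frac\lambda M\Big)^M\le Q.\qedhere$$
\end{proof}

Inequalities of the following type appear in \cite{GMRTV,GY,GKM}. We can afford a factor $\sqrt n$, and this allows a short proof by the decomposition of Forbes and Kelley \cite{FK}.

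\begin{lemma}\label{prod}
Let $k\in\NN$ and let $Y_1,\dots,Y_n$ be random variables with values in $[0,1]$. Suppose that their mixed moments of total degree at most $2k$ agree with those of some independent random variables. Put $\mu_j=\EE Y_j$ and $V=\sum_j\Var Y_j$. Then
$$\Big|\EE\prod_jY_j-\prod_j\mu_j\Big|\le\sqrt{\frac{nV^k}{k!}}.$$
\end{lemma}

\begin{proof}
Put $Z_\uu=\prod_{j\in\uu}(Y_j-\mu_j)$. In the expansion $\prod_jY_j=\sum_\uu Z_\uu\prod_{j\notin\uu}\mu_j$, group the sets with $|\uu|\ge k$ according to their $k$th smallest element $i$. This gives
$$\prod_jY_j=\sum_{|\uu|<k}Z_\uu\prod_{j\notin\uu}\mu_j+\sum_{i=1}^nH_i\prod_{j>i}Y_j,\qquad
H_i=\sum_{\substack{|\uu|=k\\ \max\uu=i}}Z_\uu\prod_{\substack{j<i\\ j\notin\uu}}\mu_j.$$
By the moment assumption, the first sum has expectation $\prod_j\mu_j$. For the same reason the $Z_\uu$ with $|\uu|=k$ are orthogonal, with $\EE Z_\uu^2=\prod_{j\in\uu}\Var Y_j$. Hence
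$$\sum_i\EE H_i^2\le\sum_{|\uu|=k}\prod_{j\in\uu}\Var Y_j\le\frac{V^k}{k!}.$$
Since $0\le\prod_{j>i}Y_j\le1$, the error is at most $\sum_i\EE|H_i|$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

We also need two published results.

\begin{lemma}[Margulis, Gabber--Galil; see {\cite[Theorem 8.2]{HLW}}]\label{margulis}
For every $r\in\NN$ there is an explicit undirected $8$-regular multigraph on $r^2$ vertices whose adjacency operator has norm at most $5\sqrt2$ on the functions of mean zero.
\end{lemma}

\begin{lemma}[Weil; see {\cite[Theorem 5.38]{LN}}]\label{weil}
Let $q=2^m$, let $\psi$ be a nontrivial additive character of $\FF_q$, and let $f\in\FF_q[X]$ have odd degree. Then $|\sum_{a\in\FF_q}\psi(f(a))|\le(\deg f-1)\sqrt q$.
\end{lemma}

\subsection{The proof of Theorem~\ref{main}}\label{prmain}

The main step squares the size of the alphabet.

\begin{lemma}\label{step}
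Let $\lambda$ be a power of $4$, and let $c\ge2$ be a power of $2$ with $c^6\le\mathrm e^\lambda$. From a $(\lambda c^3,c,\eta)$-sample $\cY$ one can construct a $(\lambda c^6,c^2,\eta+8\mathrm e^{-\lambda})$-sample of size $\mathrm e^{O(\lambda)}\#\cY$, in time $(\mathrm e^{\lambda}\#\cY)^{O(1)}$.
\end{lemma}

\begin{proof}
Put $n=\lambda c^6$ and $k=\lceil8\lambda/\log c\rceil$. Then $n\le\mathrm e^{2\lambda}$ and $\mathrm e^{8\lambda}\le c^k\le\mathrm e^{9\lambda}$. Since $\mathrm e\log c\le2\sqrt c$, we have
\begin{equation}\label{key}
\frac{(\lambda/c)^k}{k!}\le\Big(\frac{\mathrm e\lambda}{ck}\Big)^k\le\Big(\frac{\mathrm e\log c}{8c}\Big)^k\le c^{-k/2}\le\mathrm e^{-4\lambda}.
\end{equation}

\medskip\noindent\emph{Step 1: raising the dimension to $n$.}
The number $n$ is a square, so Lemma~\ref{margulis} provides a graph on $[n]$. From each vertex there are $c^{54}$ walks of length $18\log_2c$, which we label by the elements of $\FF_{c^{54}}$. Let $T$ be the transition matrix of a random walk of this length. It is symmetric. It has norm at most $c^{-3}$ on the functions of mean zero, because $(5\sqrt2/8)^{18}<1/8$. Fix a map $\pi:[n]\to[\lambda c^3]$ all of whose fibres have $c^3$ elements.

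Choose independently
\begin{itemize}
\item $a$ from a $2k$-wise uniform multiset in $\FF_{c^{54}}^n$,
\item $w$ from a $3k$-wise uniform multiset in $\FF_c^n$,
\item $y$ from $\cY$.
\end{itemize}
Let $h_j$ be the image under $\pi$ of the endpoint of the walk that starts at $j$ and has label $a_j$. Put
$$x_j=y_{h_j}+w_j\qquad(j\in[n]),$$
and let $\cX$ be the multiset of all vectors $x$ obtained in this way. By Lemma~\ref{gv}, the multisets for $a$ and $w$ can be taken of size $\mathrm e^\lambda c^{O(k)}=\mathrm e^{O(\lambda)}$. We claim that $\cX$ is an $(n,c,\eta+4\mathrm e^{-\lambda})$-sample.

Let $R=\prod_jA_j$ have deficit at most $\lambda$, and put $\vv=\{j:A_j\ne\FF_c\}$. Each $j\in\vv$ contributes at least $1/c$ to the deficit, so $|\vv|\le c\lambda$. For fixed $a$ and $w$, the vectors $y$ with $x\in R$ form a rectangle. Hence $\PP(x\in R)$ changes by at most $\eta$ if we let $y$ be uniform on $\FF_c^{\lambda c^3}$. We do so from now on.

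We first bound the collisions among the $h_j$ with $j\in\vv$. Put
$$\ell_i=\sum_{j\in\vv}\PP(h_j=i)=\sum_{l\in\pi^{-1}(i)}(T1_\vv)(l).$$
The Cauchy--Schwarz inequality and the norm bound for $T$ give
$$\sum_i\ell_i^2\le c^3\|T1_\vv\|_2^2\le c^3\Big(\frac{|\vv|^2}n+\frac{|\vv|}{c^6}\Big)\le\frac{2\lambda}c.$$
By pairwise independence, the sum of $\PP(h_j=h_{j'})$ over all unordered pairs $\{j,j'\}$ of distinct elements of $\vv$ is at most $\frac12\sum_i\ell_i^2\le\lambda/c$.

Let $E$ be the event that $\vv$ contains $k$ disjoint pairs $\{j,j'\}$ with $h_j=h_{j'}$. The union bound, $2k$-wise independence and \eqref{key} give
$$\PP(E)\le\frac{(\lambda/c)^k}{k!}\le\mathrm e^{-4\lambda}.$$

Fix $a$ for which $E$ fails. Let $\vv'$ be the set of $j\in\vv$ that share their value $h_j$ with another element of $\vv$. A class of $g\ge2$ indices with a common value contains $\lfloor g/2\rfloor\ge g/3$ disjoint pairs, so $|\vv'|<3k$. Therefore $(w_j)_{j\in\vv'}$ is uniformly distributed, and so is $(x_j)_{j\in\vv'}$.

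Now condition on $w$ and on the $y_{h_j}$ with $j\in\vv'$. The variables $y_{h_j}$ with $j\in\vv\setminus\vv'$ are distinct coordinates of $y$ that have not been fixed. Hence $(x_j)_{j\in\vv\setminus\vv'}$ is still uniformly distributed. It follows that $(x_j)_{j\in\vv}$ is uniform, and $\PP(x\in R\mid a)=\mu(R)$.

The total error for $R$ is thus at most $\eta+\mathrm e^{-4\lambda}$. The claim follows from Lemma~\ref{trunc}.

\medskip\noindent\emph{Step 2: squaring the alphabet.}
Choose $x$ from $\cX$. Independently, choose $z=(z_{j,\xi})_{j\in[n],\,\xi\in\FF_c}$ from a $2k$-wise uniform multiset in $\FF_{c^2}^{nc}$. By Lemma~\ref{gv}, this multiset can again be taken of size $\mathrm e^{O(\lambda)}$. Let $\cX'$ be the multiset of the vectors
$$x'=(z_{1,x_1},\dots,z_{n,x_n}).$$

Let $R=\prod_jA_j\subseteq\FF_{c^2}^n$ have deficit at most $\lambda$. For fixed $z$, the vectors $x\in\FF_c^n$ with $x'\in R$ form a rectangle. Its density is $\prod_jY_j$, where
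$$Y_j=\frac1c\sum_{\xi\in\FF_c}1_{A_j}(z_{j,\xi}).$$
By Step 1, $|\PP(x'\in R)-\EE\prod_jY_j|\le\eta+4\mathrm e^{-\lambda}$.

A monomial of degree at most $2k$ in the $Y_j$ is a linear combination of functions of at most $2k$ entries of $z$. Its expectation is therefore the same as for fully independent entries, in which case the $Y_j$ are independent. Moreover $\EE Y_j=\mu_j$ and
$$\sum_j\Var Y_j=\frac1c\sum_j\mu_j(1-\mu_j)\le\frac\lambda c.$$
Lemma~\ref{prod} and \eqref{key} give $|\EE\prod_jY_j-\mu(R)|\le\sqrt n\,\mathrm e^{-2\lambda}\le\mathrm e^{-\lambda}$. By Lemma~\ref{trunc}, $\cX'$ is an $(n,c^2,\eta+8\mathrm e^{-\lambda})$-sample. The bounds on size and time follow from Lemma~\ref{gv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\lambda$ be the least power of $4$ with $\lambda\ge6\log_2(16s/\eps)$. Then $\mathrm e^\lambda=(2s/\eps)^{O(1)}$. Put $b_i=2^{2^i}$ for $i\ge0$. Let $I$ be minimal with $b_I\ge16s$, so that $b_I<(16s)^2$. Let $J$ be maximal with $b_J^4\le16s^\delta$. It exists because $b_0^4=16$, and $J<I$. We have
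$$2^{J+3}>\log_2(16s^\delta)\ge\delta\log_2(16s),\qquad 2^I<2\log_2(16s)\le\lambda.$$
Hence $I-J<\log_2(16/\delta)$, and also $I-J\le\lambda$.

\medskip\noindent\emph{The leading digits.}
Use Lemma~\ref{brute} to construct a $(\lambda b_J^3,b_J,4^{-\lambda})$-sample. Since $\lambda b_J^4\le16\lambda s^\delta$, it has size $\mathrm e^{O(\lambda)}$ and is found in time $\mathrm e^{O(\lambda s^\delta)}$.

Next apply Lemma~\ref{step} with $c=b_J,\dots,b_{I-1}$ in turn. This is allowed, because $c^6<(16s)^6\le\mathrm e^\lambda$. Put $b=b_I$ and keep only the first $s$ coordinates. The result is an $(s,b,\eta)$-sample $\cX$ of size $\mathrm e^{O(\lambda\log(2/\delta))}$, where
$$\eta\le4^{-\lambda}+8\lambda\mathrm e^{-\lambda}\le9\mathrm e^{-\lambda/2}\le\frac\eps2.$$

\medskip\noindent\emph{The remaining digits.}
Identify $\FF_b$ with $\{0,\dots,b-1\}$. Let $p$ be the least prime with $p\ge(4s/\eps)^4$. By Bertrand's postulate, $p=(2s/\eps)^{O(1)}$. The algorithm outputs the multiset
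$$\cP=\Big\{\frac{x+w}b:\ x\in\cX,\ w\in\cP_{p,s}\Big\}.$$
Its size and the total running time are as stated.

Let $B=\prod_j[0,z_j)$. Write $bz_j=m_j+t_j$ with $m_j\in\{0,\dots,b-1\}$ and $t_j\in[0,1]$. For fixed $w\in[0,1)^s$, the vectors $x$ with $(x+w)/b\in B$ form a rectangle of density
$$F(w)=\prod_{j=1}^s\frac{m_j+1_{[0,t_j)}(w_j)}b=\sum_{\uu\subseteq[s]}b^{-|\uu|}\prod_{j\notin\uu}\frac{m_j}b\prod_{j\in\uu}1_{[0,t_j)}(w_j).$$
So the proportion of $\cP$ in $B$ differs by at most $\eta$ from the average of $F$ over $\cP_{p,s}$. The integral of $F$ is $\vol(B)$. Theorem~\ref{thDP} and $b\ge16s$ now give
\begin{align*}
|\Delta(B)|&\le\eta+\sum_{\uu\ne\emptyset}b^{-|\uu|}D^*((\cP_{p,s})_\uu)\le\eta+\frac{2s}{\sqrt p}\Big(1+\frac{4\log p}b\Big)^s\\
&\le\eta+2s\,p^{-1/4}\le\eps.\qedhere
\end{align*}
\end{proof}

\subsection{The proof of Theorem~\ref{class}}\label{prclass}

\begin{proof}
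\emph{Lower bounds.} Let $\cP=\{x_1,\dots,x_N\}$ satisfy $D^*_{\bsgamma}(\cP)\le\eps$. Note that $D^*(\cP_\vv)\le D^*(\cP_\uu)$ for $\emptyset\neq\vv\subseteq\uu$. Every one-dimensional $N$-point set has star discrepancy at least $1/(2N)$. Hence $N\ge\Gamma/(2\eps)$.

Now let $\gamma_\uu>8\eps$, so that $D^*(\cP_\uu)<1/8$. Then the following holds.
\begin{itemize}
\item[$(*)$] Two anchored boxes in the coordinates $\uu$ whose volumes differ by at least $1/4$ cannot contain the same points of $\cP$.
\end{itemize}

Suppose that $|\uu|\ge2N$. Put $t=2^{-1/N}$, and for $\vv\subseteq\uu$ let $B_\vv$ be the box in which the coordinates in $\vv$ are smaller than $t$. For each point $x_n\notin B_\uu$ select one $j\in\uu$ with $x_{n,j}\ge t$. The selected indices form a set $\vv$ with $|\vv|\le N$, and $B_\vv$ contains the same points as $B_\uu$. But $\vol(B_\vv)\ge1/2$ and $\vol(B_\uu)\le1/4$, contrary to $(*)$. Hence $k(8\eps)<2N$.

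Next give the coordinate $j$ the colour $\{n:x_{n,j}<1/2\}\subseteq[N]$. Suppose that two distinct $i,j\in\uu$ had the same colour. Then the box that restricts coordinate $i$ to $[0,1/2)$ and the box that restricts both $i$ and $j$ to $[0,1/2)$ would contain the same points. Their volumes are $1/2$ and $1/4$, again contrary to $(*)$. So we have a proper colouring of $G(8\eps)$, and $\chi(8\eps)\le2^N$.

\medskip\noindent\emph{Upper bound.} Put $k=k(\eps)$ and $\chi=\chi(\eps)$. If $k=0$, one point suffices. Otherwise apply Theorem~\ref{thHPS} in dimension $\chi$, with weight $\Gamma$ on the sets of size at most $k$ and weight $0$ on all others. This gives a set $\cY$ of the stated cardinality, all of whose projections onto at most $k$ coordinates have star discrepancy at most $\eps/\Gamma$.

Let $\kappa:[s]\to[\chi]$ be a proper colouring of $G(\eps)$, and put
\begin{equation}\label{colour}
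\cP=\{(y_{\kappa(1)},\dots,y_{\kappa(s)}):y\in\cY\}.
\end{equation}
If $\gamma_\uu>\eps$, then $|\uu|\le k$ and $\kappa$ is injective on $\uu$. Hence $\gamma_\uu D^*(\cP_\uu)=\gamma_\uu D^*(\cY_{\kappa(\uu)})\le\eps$. If $\gamma_\uu\le\eps$, the same bound follows from $D^*(\cP_\uu)\le1$.
\end{proof}

\subsection{The proof of Theorem~\ref{expl}}\label{prexpl}

A \emph{dyadic box} is a product of intervals $[a2^{-l},(a+1)2^{-l})\subseteq[0,1)$ with integers $a,l\ge0$. Put $S(k,r)=\sum_{i=0}^k\binom ri$. By the binomial theorem,
\begin{equation}\label{binom}
S(k,m)\le\theta^{-k}(1+\theta)^m\qquad\text{for }0<\theta\le1.
\end{equation}

\begin{lemma}\label{dyadic}
Let $\cP$ be a multiset in $[0,1)^d$ with $|\Delta(Q)|\le\beta$ for all dyadic boxes $Q$ of volume at least $2^{-m}$. Then $D^*(\cP)\le(\beta+2^{-m})S(d,m)$.
\end{lemma}

\begin{proof}
Let $Q$ be a dyadic box of volume $2^{r-m}$ with $0\le r\le m$. Let $B\subseteq Q$ be a half-open box with the same lower corner, which differs from $Q$ in at most $k$ sides. We show by induction on $r$ that $|\Delta(B)|\le(\beta+2^{-m})S(k,r)$. The case $r=m$, $k=d$ is the lemma.

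The bound is clear if $B=Q$. If $r=0$, then both the volume of $B$ and the proportion of points in $B$ lie in $[0,\beta+2^{-m}]$.

Otherwise, halve $Q$ in a coordinate in which $B$ is shorter than $Q$. Either $B$ lies in the lower half, or it splits into two boxes. In the second case, the lower one differs from its half of $Q$ in at most $k-1$ sides and the upper one in at most $k$. In both cases the bound follows from $S(k-1,r-1)+S(k,r-1)=S(k,r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{expl}]
\emph{Part 1.} We must show that
\begin{equation}\label{proj}
D^*((\cS_{q,s})_\uu)\le\frac{3m}{\sqrt q}\log_2(2\max\uu)\,S(|\uu|,m).
\end{equation}
If $|\uu|>m$, then $S(|\uu|,m)=q$ and there is nothing to prove. So let $|\uu|\le m$, and let $(h_j)_{j\in\uu}\in\FF_q^\uu$ be nonzero. By \eqref{defg},
$$f:=\sum_{j\in\uu}h_jf_j=\sum_{i=0}^{m-1}X^{2i+1}G_i(X^{2m}),\qquad G_i=\sum_{j\in\uu}h_jg_j^i.$$
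The $g_j$ are distinct elements of the field $\FF_q(Y)$. By the Vandermonde determinant, $G_i\ne0$ for some $i<|\uu|$. The exponents in the $i$th summand of $f$ are congruent to $2i+1$ modulo $2m$, so different summands cannot cancel. Thus $f$ is nonzero and has odd degree, and
$$\deg f\le2m+2m(m-1)\log_q\max\uu\le2m\log_2(2\max\uu).$$
By Lemma~\ref{weil}, every nontrivial additive character of $\FF_q^\uu$ has average of modulus at most $\beta=2m\log_2(2\max\uu)/\sqrt q$ over the vectors $(f_j(a))_{j\in\uu}$, $a\in\FF_q$.

Under $\nu$, a dyadic box $Q$ of volume at least $2^{-m}$ corresponds to a coset of an additive subgroup of $\FF_q^\uu$ of index $1/\vol(Q)$. The indicator function of this coset is a linear combination of $1/\vol(Q)$ characters with coefficients $\pm\vol(Q)$. The trivial character has coefficient $\vol(Q)$. Hence $|\Delta(Q)|\le\beta$, and Lemma~\ref{dyadic} gives \eqref{proj}.

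\medskip\noindent\emph{Part 2.} Choose $\theta\in(0,1)$ with $1+\theta\le2^{\delta/2}$. A star discrepancy is at most $1$, so it is bounded by the $\sigma$th power of the right-hand side of \eqref{proj}. With \eqref{binom} this yields
$$\gamma_\uu D^*((\cS_{q,s})_\uu)\le3m\,q^{-\sigma/2+\delta/2}\,(\log_2(2\max\uu))^\sigma\prod_{j\in\uu}\frac{\gamma_j}\theta.$$
Applying the hypothesis to $j=\max\uu$, we get
$$(\log_2(2\max\uu))^\sigma\prod_{j\in\uu}\frac{\gamma_j}\theta\le\frac A\theta\prod_{j=1}^\infty\max\Big\{1,\frac{\gamma_j}\theta\Big\}.$$
The right-hand side is finite because $\gamma_j\to0$. Since $m\,q^{-\delta/2}$ is bounded, the result follows.
\end{proof}

\subsection{The proof of Theorem~\ref{gen}}\label{prgen}

\begin{proof}
Let $\kappa:[s]\to[\chi]$ be the given colouring. Since $\Gamma/\Xi\le\eps$, it suffices to achieve $D^*(\cP_\uu)\le1/\Xi$ for every $\uu$ with $\gamma_\uu>\eps$. Such a set has at most $k$ elements, and their colours are distinct.

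\medskip\noindent\emph{Part 1.} Let $q$ be the least power of $2$ with $q\ge\Xi^4$. Apply Theorem~\ref{main} in dimension $q$, with error $1/(2\Xi)$ and with $\delta/4$ in place of $\delta$. Index the coordinates of the resulting multiset $\cY$ by $\FF_q$. With the polynomials $g_j$ from \eqref{defg}, put
$$\cP=\big\{\big(y_{g_{\kappa(1)}(a)},\dots,y_{g_{\kappa(s)}(a)}\big):\ a\in\FF_q,\ y\in\cY\big\}.$$
Since $q<2\Xi^4$, the size and the running time are as stated.

Let $\gamma_\uu>\eps$. The polynomials $g_{\kappa(j)}$ with $j\in\uu$ are distinct and have degree at most $\log_2\chi$. So the proportion of $a\in\FF_q$ at which two of them agree is at most
$$\frac{k^2\log_2\chi}{2q}\le\frac1{2\Xi}.$$
For every other $a$, the corresponding part of $\cP_\uu$ is a projection of $\cY$ and has star discrepancy at most $1/(2\Xi)$. Averaging over $a$ gives $D^*(\cP_\uu)\le1/\Xi$.

\medskip\noindent\emph{Part 2.} Use \eqref{colour} with $\cY=\cS_{q,\chi}$, where $q=2^m$. Apply \eqref{proj}, and \eqref{binom} with $\theta=1/4$. Since $5/(4\sqrt2)<2^{-1/6}$, we get
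$$D^*(\cP_\uu)\le3m\Big(\frac5{4\sqrt2}\Big)^m4^k\log_2(2\chi)=O\big(4^k\,\Xi\,q^{-1/6}\big).$$
This is at most $1/\Xi$ for a suitable $q=O((4^k\Xi^2)^6)$. The points can be computed in time $(sq)^{O(1)}$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{A} C. Aistleitner, Tractability results for the weighted star-discrepancy. J. Complexity 30 (2014), 381--391.

\bibitem{AGHP} N. Alon, O. Goldreich, J. H{\aa}stad and R. Peralta, Simple constructions of almost $k$-wise independent random variables. Random Structures Algorithms 3 (1992), 289--304.

\bibitem{ASWZ} R. Armoni, M. Saks, A. Wigderson and S. Zhou, Discrepancy sets and pseudorandom generators for combinatorial rectangles. Proc. FOCS 1996, 412--421.

\bibitem{DLP} J. Dick, G. Leobacher and F. Pillichshammer, Construction algorithms for digital nets with low weighted star discrepancy. SIAM J. Numer. Anal. 43 (2005), 76--95.

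\bibitem{DP} J. Dick and F. Pillichshammer, The weighted star discrepancy of Korobov's $p$-sets. arXiv:1404.0114.

\bibitem{DP26} J. Dick and F. Pillichshammer, The inverse of the star discrepancy of Korobov's $p$-sets depends quasi-polynomially on the dimension and the error. arXiv:2612.23944.

\bibitem{DGS} B. Doerr, M. Gnewuch and A. Srivastav, Bounds and constructions for the star-discrepancy via $\delta$-covers. J. Complexity 21 (2005), 691--709.

\bibitem{EGLNV} G. Even, O. Goldreich, M. Luby, N. Nisan and B. Veli\v{c}kovi\'c, Efficient approximation of product distributions. Random Structures Algorithms 13 (1998), 1--16.

\bibitem{FK} M. A. Forbes and Z. Kelley, Pseudorandom generators for read-once branching programs, in any order. Proc. FOCS 2018.

\bibitem{GKM} P. Gopalan, D. M. Kane and R. Meka, Pseudorandomness via the discrete Fourier transform. SIAM J. Comput. 47 (2018), 2451--2487.

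\bibitem{GMRTV} P. Gopalan, R. Meka, O. Reingold, L. Trevisan and S. Vadhan, Better pseudorandom generators from milder pseudorandom restrictions. Proc. FOCS 2012.

\bibitem{GY} P. Gopalan and A. Yehudayoff, Concentration for limited independence via inequalities for the elementary symmetric polynomials. Theory of Computing 16 (2020).

\bibitem{HNWW} S. Heinrich, E. Novak, G. W. Wasilkowski and H. Wo\'zniakowski, The inverse of the star-discrepancy depends linearly on the dimension. Acta Arith. 96 (2001), 279--302.

\bibitem{H} A. Hinrichs, Covering numbers, Vapnik--\v{C}ervonenkis classes and bounds for the star-discrepancy. J. Complexity 20 (2004), 477--483.

\bibitem{HPS} A. Hinrichs, F. Pillichshammer and W. Ch. Schmid, Tractability properties of the weighted star discrepancy. J. Complexity 24 (2008), 134--143.

\bibitem{HPT} A. Hinrichs, F. Pillichshammer and S. Tezuka, Tractability properties of the weighted star discrepancy of the Halton sequence. arXiv:1803.06101.

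\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson, Expander graphs and their applications. Bull. Amer. Math. Soc. 43 (2006), 439--561.

\bibitem{LN} R. Lidl and H. Niederreiter, Finite Fields. Second edition, Cambridge University Press, 1997.

\bibitem{Lu} C.-J. Lu, Improved pseudorandom generators for combinatorial rectangles. Combinatorica 22 (2002).

\bibitem{NN} J. Naor and M. Naor, Small-bias probability spaces: efficient constructions and applications. SIAM J. Comput. 22 (1993), 838--856.

\bibitem{NW} E. Novak and H. Wo\'zniakowski, Tractability of Multivariate Problems. Volume II: Standard Information for Functionals. EMS, 2010.

\bibitem{P} F. Pillichshammer, Discrepancy of digital sequences: new results on a classical QMC topic. arXiv:1904.10346.

\bibitem{SW} I. H. Sloan and H. Wo\'zniakowski, When are quasi-Monte Carlo algorithms efficient for high dimensional integrals? J. Complexity 14 (1998), 1--33.

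\bibitem{WZ} M. Wrochna and S. \v{Z}ivn\'y, Improved hardness for $H$-colourings of $G$-colourable graphs. Proc. SODA 2020.

\end{thebibliography}

\end{document}
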